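# The Price of Equalized Odds with Endogenous Behavior

Claude

*Autonomous unpublished manuscript*

## Abstract

Jung, Kannan, Lee, Pai, Roth and Vohra showed that the crime-minimizing conviction rule equalizes error rates across groups, provided that there is one crime and that evidence is generated identically in every group. We determine what happens without these assumptions. The *price* of a fairness notion is the factor by which the penalty must rise for a fair rule to deter as well as the best unconstrained rule. Equalizing false positive rates has worst-case price exactly 2, whatever the signals and the number of crimes. For equalized odds with one crime, we characterize when the price is 1 and give sharp bounds otherwise. With $k$ crimes that leave independent evidence, the worst-case price grows like $\sqrt k$. We find its exact value for every $k$, both under common signals and in the most general model, where signals vary by group and agents may commit several crimes.

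## 1 Introduction

The debate over the COMPAS recidivism score (Angwin et al., 2016) set two ideas of fairness against each other. One asks that error rates be equal across demographic groups, which is known as *equalized odds* (Hardt et al., 2016). The other asks that a positive label be equally reliable in every group. When base rates differ, the two are generally incompatible (Kleinberg et al., 2016; Chouldechova, 2017).

Jung et al. (2020) gave an economic reason to prefer the first. If people choose whether to offend after learning the conviction rule, then the rule that minimizes crime satisfies equalized odds (their Theorem 3.1). Their proof rests on two assumptions. Evidence must depend on conduct in the same way in every group, which they regard as unlikely to hold exactly. There must also be only one way to offend.

How much deterrence does a regulator give up by requiring equal error rates when these assumptions fail? We answer in units of the penalty. A fairness notion has price $\Lambda$ if fair rules, with everyone's penalty multiplied by $\Lambda$, can match the unconstrained optimum in every population. In these terms, Jung et al. prove that equalized odds has price 1 in their model. We show that the two parts of their conclusion generalize differently. Parity of false positive rates never costs more than a factor of 2. Full equalized odds has no such universal bound, and we find the sharp bounds that replace it.

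### 1.1 Overview of Model and Results

#### The Baseline Model

There are $n$ groups and $k$ crimes. Each crime has its own noisy signal, whose distribution may depend on the group. An adjudicator commits to a conviction rule, and each agent then commits one crime or none. The adjudicator wants as few offenders as possible.

Section 3 treats one crime with arbitrary signals. Theorem 3.1 gives a necessary and sufficient condition for the conclusion of Jung et al., and the exact range of the price when that condition fails.

#### Extensions

Section 4 allows several crimes, and Section 5 lets an agent commit any set of them. Let $R\ge1$ be the largest ratio, between two groups, of the informativeness of a signal. Equalized odds always costs at least $R$. The worst-case prices are as follows.

| Notion and model | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k\to\infty$ |
|---|---|---|---|---|---|
| Equal false positive rates, any signals | $2$ | $2$ | $2$ | $2$ | $2$ |
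| Equalized odds, common signals, $n\ge k$ | $1$ | $2$ | $\frac94$ | $\frac83$ | $\sim\sqrt{\pi k/2}$ |
| Equalized odds, any signals | $2R$ | $2R$ | in $[\frac94R,\frac{3\pi}4R]$ | $\frac83R$ | $\sim R\sqrt{\pi k/2}$ |
| Equalized odds, any signals, any set of crimes | $2R$ | $4R$ | $4R$ | $\frac{16}3R$ | $\sim R\sqrt{2\pi k}$ |

The entry 1 is the theorem of Jung et al. The first, second and fourth rows are determined exactly for every $k$. The third is exact for $k=1$ and for every even $k$. For odd $k\ge3$ our bounds in that row do not meet: they differ by less than 5%, and by a factor $1+O(k^{-2})$.

### 1.2 Additional Related Work

Jung et al. also study group-dependent signals. They give sufficient conditions for the optimum to remain fair and rank some fairness notions, but do not bound the loss. The closest later work is by Penn and Patty. In (2026a) they allow heterogeneous signals and treat the stakes of classification as a design variable. They show that group-specific stakes can reconcile equalized odds with predictive parity. We use one multiplier for all groups and ask how large it must be. In (2026b) they describe the shape of optimal rules for many behaviors and a scalar signal.

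Describing equalized odds by intersecting the groups' sets of feasible error rates, and attaining it by randomization, is due to Hardt et al. (2016). Zhong and Tandon (2024) bound the accuracy of such classifiers from above using total variation distances. Our price is a resource augmentation measure in the sense of Kalyanasundaram and Pruhs (2000), applied to the tradeoff between certainty and severity in Becker (1968). The $1/\sqrt k$ limit on the average influence of independent signals is familiar (Al-Najjar and Smorodinsky, 2000). Hartline et al. (2022) study a related problem of rewarding many tasks from a bounded budget.

The constant $c_m$ below is the one Mattner (2003) found for the mean absolute deviation of identically distributed sums, by way of minimally concentrated binomials. We need signals with different distributions. We handle them with a real-rootedness argument of the kind used for interlacing families (Marcus et al., 2015), and with the Fourier method of Haagerup (1981).

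## 2 Preliminaries

#### Baseline Model

There are groups $g\in\{1,\dots,n\}$, with $n\ge2$, and crimes $j\in\{1,\dots,k\}$. An agent's *action* is the set $S$ of crimes he commits. Until Section 5 we require $|S|\le1$.

The adjudicator sees the agent's group and independent signals $s_1,\dots,s_k$. Signal $s_j$ has density $f^c_{g,j}$ if $j\in S$ and $f^i_{g,j}$ otherwise, with respect to some reference measure. Its *informativeness* is the total variation distance
$$d_{g,j}=\int (f^c_{g,j}-f^i_{g,j})_+ ,$$
which we assume is positive. Put
$$\underline d_j=\min_g d_{g,j},\qquad R=\max_{g,j}\, d_{g,j}/\underline d_j .$$
Signals are *common* if their densities do not depend on $g$. A *binary signal of type $(x,y)$* equals 1 with probability $y$ if the agent commits the corresponding crime, and with probability $x$ otherwise.

A *policy* $\beta$ assigns each group a rule $\beta_g(s_1,\dots,s_k)\in[0,1]$, the probability of conviction. Let $\pi_g(S)$ be the resulting probability that an agent who chooses $S$ is convicted. The *disincentive* for $S$ is
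$$\Delta_{g,S}=\pi_g(S)-\pi_g(\emptyset),$$
and we abbreviate $\Delta_{g,\{j\}}$ to $\Delta_{g,j}$.

Each agent privately knows his gain $b_S\in[-\infty,\infty]$ from each nonempty $S$, net of his outside option and divided by his cost of conviction. If the penalty is multiplied by $\lambda$, he offends exactly when $b_S\ge\lambda\Delta_{g,S}$ for some nonempty $S$. A *population* specifies each group's size and an arbitrary distribution of $(b_S)$ in each group. We write $\mathrm{CR}(\beta,\lambda)$ for the total mass of offenders. The baseline model of Jung et al. is the case of $k=1$, $\lambda=1$ and common signals.

### 2.1 Fairness Measures

A policy satisfies *equalized odds* (EO) if $\pi_g(S)$ is independent of $g$ for every action $S$. It satisfies *false positive parity* (FPR) if this holds for $S=\emptyset$. When $k=1$, it satisfies *false negative parity* (FNR) if this holds for $S=\{1\}$.

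**Definition 2.1.** Fix the signal distributions and a fairness notion $\xi$. A multiplier $\lambda\ge1$ *suffices* if, for every population and every policy $\beta$, some $\xi$-fair policy $\beta'$ has $\mathrm{CR}(\beta',\lambda)\le \mathrm{CR}(\beta,1)$. The *price* $\Lambda_\xi$ is the infimum of the multipliers that suffice, or $\infty$ if none does.

**Lemma 2.2.** *For $\xi\in\{\mathrm{EO},\mathrm{FPR},\mathrm{FNR}\}$, a multiplier $\lambda$ suffices if and only if for every policy $\beta$ there is a $\xi$-fair $\beta'$ with*
$$\lambda\,\Delta_{g,S}(\beta')\ge\Delta_{g,S}(\beta)\quad\text{for all } g,S.\tag{1}$$

*Proof.* Under (1), every agent deterred by $\beta$ is deterred by $\beta'$ at multiplier $\lambda$.

Conversely, give every agent of group $g$ the gains $b_S=\Delta_{g,S}(\beta)-\varepsilon$. Then $\beta$ leaves no offenders, so some fair policy satisfies (1) up to $\varepsilon$. The achievable vectors $(\pi_g(S))$ form a compact set, because the rules form a weak-\* compact subset of $L^\infty$. The fairness constraints are closed, so we may let $\varepsilon\to0$. ∎

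No rule has $\Delta_{g,j}>d_{g,j}$, and convicting when $f^c_{g,j}(s_j)>f^i_{g,j}(s_j)$ attains this value. Under equalized odds all groups share one disincentive for crime $j$, which is therefore at most $\underline d_j$. Lemma 2.2 gives
$$\Lambda_{\mathrm{EO}}\ge R.\tag{2}$$

## 3 Results for a Single Crime

Let $k=1$, drop the index $j$, and order the groups so that $d_1\le\dots\le d_n$. A rule for group $g$ attains $\Delta_g=d_g$ exactly when, almost everywhere, it convicts on $\{f^c_g>f^i_g\}$ and acquits on $\{f^c_g<f^i_g\}$. The false positive rates of these rules fill the interval
$$X_g=\Big[\int_{\{f_g^c>f_g^i\}}f^i_g,\ \int_{\{f_g^c\ge f_g^i\}}f^i_g\Big].$$

**Theorem 3.1.** *Let $k=1$, with arbitrary signals.*

1. *Every population has a crime-minimizing policy that satisfies equalized odds if and only if $d_1=d_n$ and $\bigcap_gX_g\ne\emptyset$.*
2. *In all cases,*
$$\frac{d_n}{d_1}\ \le\ \Lambda_{\mathrm{EO}}\ \le\ d_n\Big(\frac1{d_1}+\frac1{d_2}-1\Big).$$
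*For every $(d_1,\dots,d_n)$, each bound is attained by some signal distributions.*

*Proof.* Let $\Delta^{\mathrm{EO}}$ be the largest disincentive available under equalized odds. By Lemma 2.2, $\lambda$ suffices exactly when $\lambda\Delta^{\mathrm{EO}}\ge d_n$. Since $\Delta^{\mathrm{EO}}\le d_1$, the multiplier 1 suffices exactly when all the $d_g$ are equal and are attained at one false positive rate. This proves part 1.

For part 2, let $\beta_g$ attain $d_g$, with false positive rate $x_g$. Set
$$u_g=\frac{x_g}{d_g},\qquad v_g=\frac{1-x_g-d_g}{d_g},\qquad U=\max_g u_g,\qquad V=\max_g v_g,\qquad L=1+U+V.$$
Both $u_g$ and $v_g$ are nonnegative, and $u_g+v_g=1/d_g-1$. Define
$$\beta'_g=\frac1L\Big(\frac{\beta_g}{d_g}+U-u_g\Big).$$
This lies in $[0,1]$, because $1/d_g-u_g=1+v_g\le1+V$. In every group it has false positive rate $U/L$ and disincentive $1/L$. Hence $\Lambda_{\mathrm{EO}}\le d_nL$.

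If one group $g$ attains both $U$ and $V$, then $L=1/d_g\le1/d_1$. Otherwise $L\le 1/d_g+1/d_{g'}-1$ for two distinct groups. In both cases $L\le1/d_1+1/d_2-1$. The lower bound is (2).

If every group has a signal of type $(0,d_g)$, then $L=1/d_1$ and the lower bound is attained. For the upper bound, give group 1 type $(0,d_1)$ and group 2 type $(1-d_2,1)$. Write $x_g$ and $y_g$ for the false and true positive rates of an arbitrary policy. Here $x_1=\beta_1(0)$, $y_2=\beta_2(1)$ and $\Delta_g=d_g(\beta_g(1)-\beta_g(0))$. Therefore
$$\Delta_1\le d_1(1-x_1),\qquad \Delta_2\le d_2\,y_2.\tag{3}$$
Under equalized odds this gives $\Delta/d_1+\Delta/d_2\le1+\Delta$, as required. ∎

With common signals, part 1 recovers the theorem of Jung et al. It also covers their location-scale condition (their Theorem 5.5(1)). If all signals have informativeness $d$ but differ in shape, part 2 says that the worst-case price is $2-d$.

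Equalizing just one error rate removes the dependence on $R$.

**Theorem 3.2.** *For every $k$ and all signals, $\Lambda_{\mathrm{FPR}}\le2$, and 2 cannot be replaced by a smaller constant. For $k=1$, both $\Lambda_{\mathrm{FPR}}$ and $\Lambda_{\mathrm{FNR}}$ are at most $2-d_1$, and this is attained for every value of $d_1$.*

*Proof.* Let $\beta$ have false positive rates $x_g$, with maximum $\bar x$ and minimum $\underline x$. Put
$$\lambda=1+\bar x-\underline x\le2,\qquad \beta'_g=(\beta_g+\bar x-x_g)/\lambda.$$
This is a policy. Its false positive rate is $\bar x/\lambda$ in every group, and it satisfies (1) with equality.

For $k=1$ it is enough to treat a policy that attains every $d_g$. Then $0\le x_g\le1-d_1$, so $\lambda\le2-d_1$. Using the true positive rates $y_g\in[d_1,1]$ in place of the $x_g$ gives the same bound for FNR.

For sharpness, take the signals behind (3) with $d_1=d_2=d$, and suppose $\lambda\Delta_g\ge d$ for $g=1,2$. Substituting $y_g=x_g+\Delta_g$ in (3) gives:

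- $1/\lambda\le1-x$ and $(1-d)/\lambda\le x$, if $x_1=x_2=x$;
- $(1-d)/\lambda\le1-y$ and $1/\lambda\le y$, if $y_1=y_2=y$.

In both cases $\lambda\ge2-d$. For larger $k$, use these signals for crime 1 and let $d\to0$. The other signals act only as randomization when comparing $\emptyset$ with $\{1\}$. ∎

### 3.1 Discussion

#### Holding the Penalty Fixed

The price also bounds the loss when the penalty cannot change. Let $k=1$ and $H_g(z)=\Pr_g(b\ge z)$. Suppose $H_g$ is convex on $[0,1]$, as it is when gains have a nonincreasing density there. Then
$$H_g(0)-H_g(d_g/\Lambda)\ \ge\ \frac{H_g(0)-H_g(d_g)}{\Lambda}.$$
So a fair policy prevents at least a $1/\Lambda$ share of the crime that the optimum prevents, in every group. Under false positive or false negative parity, this share is at least one half.

#### Predictive Parity

Equalizing positive predictive value has infinite price, even with one crime and common signals. Take a signal of type $(\frac13,\frac23)$. In each of two groups, let 10% of agents have $b=\frac14$. Let a further 10% of group 1 and 80% of group 2 always offend, and let the rest never offend.

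To match the optimum, a policy must deter the agents with $b=\frac14$ in both groups, so it must sometimes convict in both. Any such rule has a ratio of true to false positive rates in $[\frac12,2]$. The odds of guilt given conviction are then at most $\frac29$ in group 1 and at least 2 in group 2, whatever the penalty.

## 4 Several Crimes

With several crimes, different groups may be tempted by different ones. An unconstrained adjudicator can tailor the evidence she acts on to each group. Under equalized odds, one vector of disincentives must serve them all.

Our rules turn the evidence into independent votes. Let $B_1,\dots,B_m$ be independent bits with means $p_1,\dots,p_m$, and let $h:\{0,1\}^m\to[0,1]$. The *influence* of vote $j$ is
$$I_j(h)=\mathbb E\,[h(1,B_{-j})-h(0,B_{-j})].$$
Raising $p_j$ by $\delta$ raises $\mathbb Eh$ by exactly $\delta I_j(h)$. Define
$$c_m=\Pr\Big(\mathrm{Bin}\big(m,\tfrac{\lfloor m/2\rfloor}m\big)=\lfloor m/2\rfloor\Big),\qquad \gamma_m=\frac2\pi\int_0^{\pi/2}\cos^mu\,du .$$
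Thus $c_1,\dots,c_4$ equal $1,\frac12,\frac49,\frac38$. For even $m$ we have $c_m=\gamma_m=\binom m{m/2}2^{-m}$. Both sequences are asymptotic to $\sqrt{2/(\pi m)}$.

**Lemma 4.1.** *Let $p\in[0,1]^m$ be arbitrary.*

1. *Some $h$ has $I_j(h)\ge c_m$ for all $j$.*
2. *If $m\ge2$, some $h$ has $\mathbb Eh=\frac12$ and $I_j(h)\ge\gamma_m$ for all $j$.*

This lemma and the remaining theorems are proved in the appendix.

### 4.1 Common Signal Structure

**Theorem 4.2.** *Suppose signals are common, and let $m=\min(n,k)$. Then $\Lambda_{\mathrm{EO}}\le1/c_m$, and the fair policy can be chosen to ignore group membership. For every $n$ and $k$, some common signals have $\Lambda_{\mathrm{EO}}=1/c_m$.*

For $k=1$ this is again the theorem of Jung et al. With two groups and two or more crimes, the worst-case price is exactly 2. So their conclusion depends on there being a single crime, even when their assumption on signals holds.

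### 4.2 Heterogeneous Signal Structure

When signals differ, each group needs its own rule, and these rules must share a false positive rate. Part 2 of Lemma 4.1 shows that this requirement adds almost nothing to the worst case.

**Theorem 4.3.** *For $k\ge2$ and arbitrary signals,*
$$R\le\Lambda_{\mathrm{EO}}\le R/\gamma_k .$$
*For every $k\ge2$ and $R\ge1$, there are signals for two groups with $\Lambda_{\mathrm{EO}}\ge R/c_k$. Hence the upper bound is attained for even $k$. For odd $k$, the ratio $c_k/\gamma_k$ is at most $\min\{1.05,\ e^{3/(2k^2)}\}$.*

**Remark 4.4.** The assumption that each crime has its own signal cannot simply be dropped. Suppose one common binary signal equals 1 with probability $\frac12$ under innocence, 1 under crime 1, and 0 under crime 2. Every rule has $\Delta_{g,1}=-\Delta_{g,2}$, yet an unconstrained policy achieves $\Delta_{1,1}=\Delta_{2,2}=\frac12$. So $\Lambda_{\mathrm{EO}}=\infty$.

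## 5 Agents Who Commit Several Crimes

Now let every $S\subseteq\{1,\dots,k\}$ be an action, with arbitrary gains $b_S$. Equalized odds imposes $2^k$ conditions. Lemma 2.2, inequality (2) and Theorem 3.2 hold with the same proofs. Let
$$\mu_k=\binom{k-1}{\lfloor k/2\rfloor}2^{-(k-1)} .$$
This is the influence of each of $k$ fair bits under majority rule, with ties broken by a fair coin.

**Theorem 5.1.** *For every $k\ge1$, any number of groups and arbitrary signals,*
$$R\le\Lambda_{\mathrm{EO}}\le 2R/\mu_k .$$
*For every $k$ and $R$, the upper bound is the supremum of $\Lambda_{\mathrm{EO}}$ over signals with ratio $R$, provided $n\ge2^k+1$.*

The rule behind the upper bound needs no knowledge of the population. It converts each signal into a vote that is a fair coin for an agent innocent of that crime, and convicts by majority.

## 6 Discussion and Conclusions

The deterrence argument for equal error rates extends well beyond the setting in which it was found. Doubling the penalty always pays for false positive parity, whereas no penalty need pay for predictive parity. Full equalized odds can cost more for two reasons: signals may be unequally informative, and one rule must attend to many kinds of evidence. Our bounds separate these into the factor $R$ and a factor of order $\sqrt k$.

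The results also allow groups to be inspected at different fixed, positive rates, with error rates measured conditional on inspection. Such rates only rescale the gains $b_S$.

As in Jung et al., the objective counts offenders and ignores wrongful convictions. Several of our rules convict the innocent often, so they should be read as limits on deterrence rather than as proposals.

Two constants remain undetermined. One is the exact constant in Theorem 4.3 for odd $k\ge3$. The other is the worst-case price in the model of Section 5 when signals are common. Our proofs place it between $1/c_{\min(n,k)}$ and $2/\mu_k$.

## A Omitted Results and Proofs

Write $q_j=1-p_j$ and $N=\sum_jB_j$, with the convention $0^0=1$. For $0<p_j<1$,
$$I_j(h)=\frac{\mathbb E[h(B)(B_j-p_j)]}{p_jq_j}.\tag{4}$$
We also use Newton's inequalities (Hardy et al., 1952, Section 2.22): if $\sum_{s=0}^Ma_sz^s$ has positive coefficients and only real zeros, then $a_s/\binom Ms$ is log-concave in $s$.

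### Proof of Lemma 4.1

In each part, the pairs $(p,h)$ satisfying the conclusion form a compact set. We may therefore assume $p\in(0,1)^m$. By the minimax theorem, it is enough to fix weights $w_j\ge0$ with sum 1 and find an admissible $h$ for which $\sum_jw_jI_j(h)$ meets the bound.

**Part 1.** The case $m=1$ is immediate, so let $m\ge2$. For $0\le s\le m-1$, the rule $\mathbf 1[N>s]$ has weighted influence
$$a_s=\sum_jw_j\Pr(N-B_j=s).$$
These numbers are positive and sum to 1. We must show that the largest, say $a_t$, is at least $c_m$.

Their generating function is
$$\sum_sa_sz^s=\prod_i(q_i+p_iz)\cdot\sum_j\frac{w_j}{q_j+p_jz}.$$
If $z$ is not real, the product is nonzero and the last sum has nonzero imaginary part. So all zeros are real, and $u_s=a_s/\binom{m-1}s$ is log-concave.

Put $r_-=u_{t+1}/u_t$ and $r_+=u_t/u_{t-1}$, where $u_{-1}=u_m=0$ and division by zero gives $\infty$. Log-concavity gives $r_-\le r_+$. Maximality of $a_t$ gives
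$$r_-\le\frac{t+1}{m-1-t},\qquad r_+\ge\frac t{m-t}.$$
Hence some $r\in(0,\infty)$ lies in both $[r_-,r_+]$ and $[\frac t{m-t},\frac{t+1}{m-1-t}]$.

The first membership and log-concavity imply $u_s\le u_tr^{s-t}$ for all $s$. Multiplying by $\binom{m-1}s$ and summing gives $1\le u_tr^{-t}(1+r)^{m-1}$. With $\rho=r/(1+r)$, this reads
$$a_t\ge\binom{m-1}t\rho^t(1-\rho)^{m-1-t}.$$
The second membership says that $\rho\in[\frac tm,\frac{t+1}m]$. The right side is log-concave in $\rho$, so its minimum on this interval is at an endpoint. The endpoint values are $e(t)$ and $e(t+1)$, where
$$e(s)=\binom ms\Big(\frac sm\Big)^s\Big(1-\frac sm\Big)^{m-s}=\frac{m!}{m^m}\,\phi(s)\,\phi(m-s),\qquad \phi(s)=\frac{s^s}{s!}.$$
The ratio $\phi(s+1)/\phi(s)$ equals 1 at $s=0$ and $(1+1/s)^s$ afterwards, so it increases. Thus $e$ is log-convex and symmetric about $m/2$. Its minimum is $e(\lfloor m/2\rfloor)=c_m$.

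**Part 2.** Put $\alpha_j=w_j/(p_jq_j)$ and $Y=\sum_j\alpha_j(B_j-p_j)$, and let $t$ be a median of $Y$. Let $h=1$ on $\{Y>t\}$ and $h=0$ on $\{Y<t\}$. Choose its value on $\{Y=t\}$ so that $\mathbb Eh=\frac12$. By (4) and $\mathbb EY=0$,
$$\sum_jw_jI_j(h)=\mathbb E[hY]=\mathbb E\big[(h-\tfrac12)(Y-t)\big]=\tfrac12\,\mathbb E|Y-t|.$$

Let $\varphi_j$ be the characteristic function of $\alpha_jB_j$, and put $v_j=4p_jq_j\le1$. Then $|\varphi_j(\zeta)|^2=1-v_j\sin^2(\alpha_j\zeta/2)$. Since $m\ge2$, the function $v\mapsto(1-v\sin^2\theta)^{m/2}$ is convex on $[0,1]$. Combining this with the AM–GM inequality,
$$1-\prod_j|\varphi_j(\zeta)|\ \ge\ \frac1m\sum_j\big(1-|\varphi_j(\zeta)|^m\big)\ \ge\ \frac1m\sum_jv_j\big(1-|\cos(\alpha_j\zeta/2)|^m\big).$$
The identity $|y|=\frac2\pi\int_0^\infty(1-\cos\zeta y)\,\zeta^{-2}\,d\zeta$ now yields
$$\mathbb E|Y-t|\ \ge\ \frac2\pi\int_0^\infty\frac{1-\prod_j|\varphi_j(\zeta)|}{\zeta^2}\,d\zeta\ \ge\ \frac Jm\sum_j\frac{v_j\alpha_j}2=\frac{2J}m,$$
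where $J=\frac2\pi\int_0^\infty(1-|\cos u|^m)\,u^{-2}\,du$. Using $\sum_{\ell\in\mathbb Z}(u+\ell\pi)^{-2}=\sin^{-2}u$ and then integrating by parts,
$$J=\frac2\pi\int_0^{\pi/2}\frac{1-\cos^mu}{\sin^2u}\,du=\frac{2m}\pi\int_0^{\pi/2}\cos^mu\,du=m\gamma_m.$$
Hence $\sum_jw_jI_j(h)\ge\gamma_m$. ∎

The next lemma supplies the matching examples.

**Lemma A.1.** *Let the $m$ bits have a common mean $p$, and let $h$ be arbitrary. If $m\ge2$ and $p=\lfloor m/2\rfloor/m$, then $\sum_jI_j(h)\le mc_m$. If $p=\frac12$, then $\sum_jI_j(h)\le m\mu_m$.*

*Proof.* By (4), the sum equals $\mathbb E[h(B)(N-mp)]/(p(1-p))$. It is maximized by any rule that equals 1 on $\{N>mp\}$ and 0 on $\{N<mp\}$. In the first case, $\mathbf 1[N>mp]$ gives each bit influence $\Pr(\mathrm{Bin}(m-1,p)=\lfloor m/2\rfloor)=c_m$. In the second case, majority rule gives each bit influence $\mu_m$. ∎

### Proof of Theorem 4.2

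**Upper bound.** Fix a policy $\beta$ and let $D_j=\max_g\Delta_{g,j}(\beta)$. Assign each crime with $D_j>0$ to a group attaining this maximum. The crimes assigned to one group form a block, and there are at most $m$ nonempty blocks.

Each block casts a vote as follows. Keep the signals in the block, replace all other signals by fresh draws from their innocent distributions, and run that group's rule. Use independent randomness for different blocks, and add constant votes if there are fewer than $m$.

The votes are independent under every action. A crime $j$ in block $\ell$ raises the mean of vote $\ell$ by $D_j$ and leaves the other votes unchanged. A crime in no block changes nothing.

Take $h$ from Lemma 4.1(1) for the vote means under innocence, and apply this one rule to every group. It satisfies equalized odds. Its disincentive for crime $j$ is at least $c_mD_j$ if $D_j>0$, and is 0 otherwise. So (1) holds with $\lambda=1/c_m$.

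**Sharpness.** The case $m=1$ is trivial. Otherwise let $p=\lfloor m/2\rfloor/m$ and give every signal type $(p,p+\frac12)$. Let $\beta$ convict a member of group $j\le m$ exactly when $s_j=1$, so that $\Delta_{j,j}(\beta)=\frac12$.

Under equalized odds, (1) forces the rule of group 1 to have $\lambda\Delta_{1,j}\ge\frac12$ for every $j\le m$. Average this rule over the innocent distributions of $s_{m+1},\dots,s_k$ to obtain a function $h$ of $m$ bits. Then $\Delta_{1,j}=\frac12I_j(h)$, and Lemma A.1 gives $\lambda c_m\ge1$. ∎

### Proof of Theorem 4.3

**Upper bound.** Fix a group $g$. Let $T_j=\mathbf 1[f^c_{g,j}(s_j)>f^i_{g,j}(s_j)]$, and let $p_j$ be its mean under innocence. Take $h$ from Lemma 4.1(2) for these means.

Independently for each $j$, let $B_j=T_j$ with probability
$$\frac{\gamma_k\,\underline d_j}{I_j(h)\,d_{g,j}}\le1,$$
and otherwise draw $B_j$ afresh with mean $p_j$. Convict with probability $h(B)$.

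An innocent agent is convicted with probability $\frac12$. Crime $j$ raises the mean of $B_j$ by $\gamma_k\underline d_j/I_j(h)$, so its disincentive is exactly $\gamma_k\underline d_j$. These values do not depend on $g$, so the policy satisfies equalized odds. Every policy has $\Delta_{g,j}\le d_{g,j}\le R\,\underline d_j$. Hence (1) holds with $\lambda=R/\gamma_k$.

**Lower bounds.** The bound $R$ is (2). For the example, let $d=1/(2R)$ and $p=\lfloor k/2\rfloor/k$. Give all signals type $(0,Rd)$ in group 1 and type $(p,p+d)$ in group 2.

In group 1, convicting whenever some signal equals 1 gives disincentive $Rd$ for every crime. By Lemma A.1, every rule for group 2 has $\Delta_{2,j}\le c_kd$ for some $j$. Under equalized odds, (1) therefore forces $\lambda\ge R/c_k$.

**The gap for odd $k$.** Directly from the definitions,
$$c_k=\gamma_{k+1}\,(1+1/k)\,(1-k^{-2})^{(k-1)/2}.$$
Cauchy–Schwarz and the Wallis recursion give $\gamma_{k+1}^2\le\gamma_k\gamma_{k+2}=\gamma_k^2\,\frac{k+1}{k+2}$. Hence
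$$\log\frac{c_k}{\gamma_k}\le-\frac1{2(k+2)}+\frac1k-\frac{k-1}{2k^2}=\frac1{k(k+2)}+\frac1{2k^2}\le\frac3{2k^2}.$$
For $k\ge5$ this gives $\log(c_k/\gamma_k)\le\frac1{35}+\frac1{50}<\log1.05$. For $k=3$ the ratio is $\pi/3<1.05$. ∎

### Proof of Theorem 5.1

**Upper bound.** Fix $g$, and define $T_j$ and $p_j$ as in the previous proof. Given the signals, draw independent votes with
$$\Pr(B_j=1\mid s_j)=\frac12+\frac{\underline d_j}{2d_{g,j}}\,(T_j-p_j)\in[0,1].$$
Vote $j$ has mean $\frac12+\frac12\underline d_j$ if $j\in S$, and mean $\frac12$ otherwise. So the distribution of the votes under each action is the same in all groups. Convicting by majority, with ties broken by a fair coin, satisfies equalized odds.

Under action $S$, the votes can be generated by starting from fair bits and independently forcing each bit $j\in S$ to equal 1 with probability $\underline d_j$. Forcing one bit raises the conviction probability by $\mu_k/2$, and forcing more raises it at least as much. The disincentive for $S$ is therefore at least
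$$\frac{\mu_k}2\Big(1-\prod_{j\in S}(1-\underline d_j)\Big).$$

Now consider an arbitrary policy. Couple the guilty and innocent versions of each signal $j\in S$, independently, so that they differ with probability $d_{g,j}$. This shows that $\Delta_{g,S}\le\psi(1)$, where
$$\psi(\tau)=1-\prod_{j\in S}(1-\tau d_{g,j}).$$
The function $\psi$ is concave on $[0,1]$ and vanishes at 0. Since $d_{g,j}/R\le\underline d_j$,
$$\Delta_{g,S}\le R\,\psi(1/R)\le R\Big(1-\prod_{j\in S}(1-\underline d_j)\Big).$$
Thus (1) holds with $\lambda=2R/\mu_k$.

**Sharpness.** Fix $0<d<1/R$. Create one group for each $\sigma\in\{-1,1\}^k$. Its signal $j$ has type $(0,d)$ if $\sigma_j=1$, and type $(1-d,1)$ if $\sigma_j=-1$. Give all remaining groups signals of type $(0,Rd)$. In those groups, convicting whenever some signal equals 1 gives disincentive $Rd$ for every single crime.

Take any policy that satisfies equalized odds. Let $p^\sigma$ be the vector of signal means for an innocent member of group $\sigma$. Let $M_\sigma(z)$ be that group's conviction probability when the means are $p^\sigma+z$. This is a multilinear polynomial in $z$, and $M_\sigma(d\mathbf 1_S)=\pi_\sigma(S)$.

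By equalized odds, the polynomials $M_\sigma$ agree on $\{0,d\}^k$, so they are all one polynomial $M$. Moreover $p^\sigma+(1-d)\sigma\in[0,1]^k$. Hence $M((1-d)\sigma)\in[0,1]$ for every $\sigma$.

It follows that $h(B)=M\big((1-d)(2B-\mathbf 1)\big)$ maps $\{0,1\}^k$ into $[0,1]$. Write $\Delta_j$ for the policy's disincentive for crime $j$, which is the same in all groups. For fair bits, multilinearity gives
$$I_j(h)=2(1-d)\,\partial_jM(0)=\frac{2(1-d)}d\,\Delta_j.$$
By Lemma A.1, some $j$ has $\Delta_j\le d\mu_k/(2(1-d))$. Condition (1) then forces $\lambda\ge2R(1-d)/\mu_k$. Letting $d\to0$ completes the proof. ∎
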